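\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sym{\operatorname{Sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of an explicit zero-free region for modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of even weight $k$, squarefree level $N$ and trivial
nebentypus. We give a short proof that, apart from at most one simple real zero,
$L(s,f)\neq0$ for $\Re(s)\geq 1-\frac{1}{C\log(kN\max(1,|\Im(s)|))}$ with
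$C=14.4$. The proof involves only $\zeta(s)$, $L(s,f)$ and $L(s,\sym^2f)$, and it
treats all heights at once. Creech et al.\ obtained $C=16.7053$ or $16.9309$,
according to the height. Their statement includes simple real zeros, but their
argument does not cover them. For such zeros we do not reach their constant, and
prove the bound with $C=43$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $f$ is a normalized Hecke newform of even weight $k$ for
$\Gamma_0(N)$, where $N$ is squarefree. We write
\[
f(z)=\sum_{n\geq1}\lambda_f(n)n^{\frac{k-1}{2}}e^{2\pi inz},
\qquad
L(s,f)=\sum_{n\geq1}\frac{\lambda_f(n)}{n^s}\quad(\Re(s)>1).
\]
The function $L(s,f)$ is entire and its nontrivial zeros lie in the strip
$0<\Re(s)<1$. Their distance from the line $\Re(s)=1$ governs the size of sums of
$\lambda_f(p)$ over primes.

Moreno \cite{Moreno} obtained a region of de la Vall\'ee Poussin type for the
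$L$-function of Ramanujan's $\Delta$. For a general newform such a region is given
in \cite[Theorem 5.39]{IK}, with the possible exception of one simple real zero.
Hoffstein and Ramakrishnan \cite{HR} showed that this exception disappears when
the constant is suitably chosen. Hoey, Iskander, Jin and Trejos Su\'arez
\cite{HIJS} gave an explicit region with constant $445.994$. The sharpest
statement that we know of is due to Creech, Hamieh, Khunger, Sinha, Streipel and
Tsang.

\begin{thmA}[as stated in {\cite[Theorem 1.1]{CHKSST}}]
Every zero $\beta+it$ of $L(s,f)$ with $\beta>1/2$ satisfies
\[
\beta\leq1-\frac{1}{C\log(kN\max(1,|t|))},
\]
where $C=16.9309$ if $0.30992/\log(kN)<|t|<1$, and $C=16.7053$ otherwise.
\end{thmA}

The argument in \cite{CHKSST} applies the differencing method of Ste\v{c}kin
\cite{Stechkin} and McCurley \cite{McCurley} to a numerically optimized
polynomial. It uses the symmetric powers of $f$ up to the fourth, estimates the
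Euler factors at $p\mid N$ separately, and divides the heights $t$ into three
ranges. Our purpose is to replace it by a single short argument, which also gives
a wider region.

\begin{thm}\label{thm:main}
The region
\begin{equation}\label{eq:region}
\Re(s)\geq1-\frac{1}{14.4\log(kN\max(1,|\Im(s)|))}
\end{equation}
contains at most one zero of $L(s,f)$, counted with multiplicity. If there is such
a zero, it is real.
\end{thm}

The same method, with two more symmetric powers, bounds the remaining zero.

\begin{thm}\label{thm:real}
Every real zero $\beta$ of $L(s,f)$ satisfies
$\beta<1-\dfrac{1}{43\log(kN)}$.
\end{thm}

\begin{remark}\label{rem:gap}
Theorem \ref{thm:main} implies Theorem A, with a better constant, for every zero
that is not both real and simple. \emph{For a simple real zero we do not prove
Theorem A}, but only the weaker Theorem \ref{thm:real}.

This case is not proved in \cite{CHKSST} either. There, a zero $\rho_0=\beta+it$
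of small height is handled by the bound for $j_f(\sigma,0)$ in Section 5.2, which
retains two terms of the sum over zeros, one for $\rho_0$ and one for
$\overline{\rho_0}$. A simple real zero supplies only one term. With one term, the
inequality used in Section 7 of that paper becomes
\[
\frac{2}{\sigma-\beta}\leq\frac{2}{\sigma-1}
+3\Bigl(1-\frac1{\sqrt5}\Bigr)\log(kN),
\]
which holds for all $\beta<1<\sigma$. So Theorem \ref{thm:main} contains all that
the argument of \cite{CHKSST} establishes. For simple real zeros, the best earlier
proved constant known to us is that of \cite{HIJS}.
\end{remark}

We use Weil's explicit formula with one test function, a Gaussian divided by
$\cosh(u/2)$. Test functions of this shape come from the work of Odlyzko, Serre
and Poitou on discriminants (see \cite{Poitou,Odlyzko}), and Mestre \cite{Mestre}
applied that method to modular forms. Smooth weights were developed for zero-free
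regions by Heath-Brown \cite{HB} and combined with Ste\v{c}kin's device by Kadiri
\cite{Kadiri}. Closest to our choice is the work of Bellotti, Trudgian and Yang
\cite{BTY} on $\zeta(s)$. They identify a weight equivalent to the division by
$\cosh$ as the ideal form of Ste\v{c}kin's device, and work with a polynomial
approximation to it.

Two observations make the proof short. First, the nonnegative expression
$\cos^2\theta\,(\lambda_f(p)+\cos\theta)^2$ is good enough, and it is only
quadratic in $\lambda_f(p)$. Second, for the Gaussian, a zero near the line
$\Re(s)=1$ contributes at least a fixed proportion of what a pole at the same
height would contribute, whatever that height is. The zeros $\beta\pm it$
therefore absorb the polar terms of $\zeta(s)$ at heights $2t$ and $4t$, and small
$t$ needs no separate treatment.

\subsection{Organization of the paper}
Section \ref{sec:prep} recalls the $L$-functions and their explicit formula.
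Section \ref{sec:lemmas} introduces the test function, and Section
\ref{sec:positivity} gives the positivity argument. Section \ref{sec:bounds}
contains one upper bound that serves for all the prime sums. Theorems
\ref{thm:main} and \ref{thm:real} are deduced in Sections \ref{sec:main} and
\ref{sec:real}.

\section{Preparation for the Proof of Theorem \ref{thm:main}}\label{sec:prep}

\subsection{Symmetric power \texorpdfstring{$L$}{L}-functions}

For $0\leq j\leq4$ put $L_j(s)=L(s,\sym^jf)$, so that $L_0(s)=\zeta(s)$ and
$L_1(s)=L(s,f)$. The cases $j=3,4$ are needed only in Section \ref{sec:real}. We
use the following standard facts, for which see \cite{Deligne,GJ,KS,Kim} and, for
the local factors at squarefree level, \cite{CM}.

For $\Re(s)>1$ we have
\[
-\frac{L_j'}{L_j}(s)=\sum_{n\geq2}\frac{\Lambda(n)a_j(n)}{n^s},
\]
where $\Lambda$ is the von Mangoldt function and $a_0(n)=1$. If $n$ is a power of
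the prime $p$, then $x=a_1(n)$ lies in $[-2,2]$, and
\begin{equation}\label{eq:coeff}
\bigl(a_2(n),\,a_3(n),\,a_4(n)\bigr)=
\begin{cases}
(x^2-1,\ x^3-2x,\ x^4-3x^2+1)&\text{if }p\nmid N,\\
(x^2,\ x^3,\ x^4)&\text{if }p\mid N.
\end{cases}
\end{equation}

Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
$G_j(s)=N^{js/2}\prod_{\mu\in M_j}\Gamma_\R(s+\mu)$, with the lists of parameters
\begin{gather*}
M_0=(0),\qquad M_1=\bigl(\tfrac{k-1}2,\tfrac{k+1}2\bigr),\qquad M_2=(1,k-1,k),\\
M_3=\bigl(\tfrac{k-1}2,\tfrac{k+1}2,\tfrac{3k-3}2,\tfrac{3k-1}2\bigr),\qquad
M_4=(0,k-1,k,2k-2,2k-1).
\end{gather*}
The function $\xi_j=G_jL_j$ has order one and satisfies $\xi_j(s)=\pm\xi_j(1-s)$.
It is entire, except that $\xi_0$ has simple poles at $0$ and $1$. Its zeros lie
in $0<\Re(s)<1$ by \cite{JS}. They are symmetric about both the real axis and the
critical line, and we always count them with multiplicity.

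\subsection{The explicit formula}

Let $F$ be a real, even, smooth function such that $F$ and all its derivatives
decay faster than any exponential. Put
\[
\Phi(s)=\int_\R F(u)e^{(s-\frac12)u}\,du,
\qquad
d\nu(y)=\frac1{2\pi}\Phi\bigl(\tfrac12+iy\bigr)\,dy .
\]
Let $\delta_0=1$, and let $\delta_j=0$ for $j\geq1$. Weil's explicit formula (see
\cite[Section 5.5]{IK}) states that, for $\tau\in\R$,
\begin{multline}\label{eq:weil}
2\sum_{n\geq2}\frac{\Lambda(n)a_j(n)}{\sqrt n}F(\log n)\cos(\tau\log n)
=\int_\R2\Re\frac{G_j'}{G_j}\bigl(\tfrac12+i\tau+iy\bigr)\,d\nu(y)\\
+\delta_j\bigl(\Phi(-i\tau)+\Phi(1-i\tau)\bigr)
-\sum_{\xi_j(\rho)=0}\Phi(\rho-i\tau).
\end{multline}
To check the normalization, note that $\Phi(s)=\Phi(1-s)$. By the residue theorem
and the functional equation, the second line of \eqref{eq:weil} equals
\[
-\frac1{2\pi i}\int_{\Re(s)=2}\Bigl(\frac{L_j'}{L_j}(s)+\frac{G_j'}{G_j}(s)\Bigr)
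\bigl(\Phi(s-i\tau)+\Phi(s+i\tau)\bigr)\,ds .
\]
One integrates the Dirichlet series term by term, and moves the integral of the
gamma part to $\Re(s)=\frac12$.

\section{Notation and Preliminary Lemmas}\label{sec:lemmas}

Let $m\geq2$ be a real parameter. From now on we take
\[
g(u)=e^{-u^2/(\pi m^2)},\qquad F(u)=\frac{g(u)}{\cosh(u/2)},\qquad
E(y)=e^{-\pi m^2y^2/4}.
\]
The Gaussian is normalized so that
\begin{equation}\label{eq:gauss}
\int_\R g(u)\cos(yu)\,du=\pi mE(y),\qquad \int_\R|u|\,g(u)\,du=\pi m^2 .
\end{equation}
Since $F$ is even, for real $\beta$ and $y$ we have
\begin{equation}\label{eq:RePhi}
\Re\Phi(\beta+iy)=\int_\R g(u)c_\beta(u)\cos(yu)\,du,
\qquad
c_\beta(u)=\frac{e^{\beta u}+e^{(1-\beta)u}}{1+e^u}.
\end{equation}
Here $c_\beta$ is even, $c_\beta=c_{1-\beta}$, and $c_0=c_1=1$. In particular,
\begin{equation}\label{eq:pole}
\Re\Phi(iy)=\Re\Phi(1+iy)=\pi mE(y).
\end{equation}
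The first lemma compares the values inside the strip with these boundary values.

\begin{lem}\label{lem:zero}
For $0<\beta<1$ and $y\in\R$, we have
\[
\Re\Phi(\beta+iy)\geq\pi m\,e^{-(1-\beta)m}E(y)>0 .
\]
\end{lem}

\begin{proof}
Euler's integral $\int_\R e^{su}(1+e^u)^{-1}du=\pi/\sin\pi s$ and Fourier
inversion give
\[
c_\beta(u)=\int_\R P(w)\cos(wu)\,dw,
\qquad
P(w)=\Re\frac1{\sin\pi(\beta+iw)}
=\frac{\sin\pi\beta\,\cosh\pi w}{|\sin\pi(\beta+iw)|^2}>0 .
\]
Also
\[
\tfrac12\bigl(E(y+w)+E(y-w)\bigr)=E(y)E(w)\cosh(\pi m^2yw/2)\geq E(y)E(w),
\]
with equality when $y=0$. Hence, by \eqref{eq:gauss} and \eqref{eq:RePhi},
\[
\Re\Phi(\beta+iy)=\pi m\int_\R P(w)\,\frac{E(y+w)+E(y-w)}2\,dw
\geq E(y)\,\Phi(\beta).
\]
Finally, $c_\beta(u)\geq e^{-(1-\beta)|u|}$, as one sees by multiplying by $1+e^u$
when $u\geq0$. By \eqref{eq:gauss}, $g(u)\,du/(\pi m)$ is a probability measure
under which $|u|$ has mean $m$. Jensen's inequality therefore gives
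$\Phi(\beta)\geq\pi m\,e^{-(1-\beta)m}$.
\end{proof}

The second lemma bounds the gamma factors. We set
\[
(d_0,d_1,d_2,d_3,d_4)=(0,2,2,4,4).
\]

\begin{lem}\label{lem:gamma}
If $T\geq1$ and $|\tau|\leq4T$, then
\[
\int_\R2\Re\frac{G_j'}{G_j}\bigl(\tfrac12+i\tau+iy\bigr)\,d\nu(y)
\leq d_j\log(kN)+(j+1)\log T .
\]
\end{lem}

\begin{proof}
The measure $\nu$ is even, and it is positive by Lemma \ref{lem:zero}. By Fourier
inversion, its total mass is $F(0)=1$ and its second moment is
$-F''(0)=\frac14+\frac{2}{\pi m^2}<\frac34$.

We use the inequality $\Re\frac{\Gamma'}{\Gamma}(z)\leq\log|z|$, valid for
$\Re(z)\geq\frac14$ \cite[Lemma 2.3]{Chandee}. It says that
$2\Re\frac{\Gamma_\R'}{\Gamma_\R}(s)\leq\log\frac{|s|}{2\pi}$ for
$\Re(s)\geq\frac12$. For $\mu\geq0$, the concavity of the logarithm then gives
\[
\int_\R2\Re\frac{\Gamma_\R'}{\Gamma_\R}\bigl(\tfrac12+\mu+i\tau+iy\bigr)\,d\nu(y)
\leq\frac12\log\frac{(\frac12+\mu)^2+\tau^2+\frac34}{4\pi^2}
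\leq\log\frac{1+\mu+4T}{2\pi}.
\]
This is at most $\log T$ if $\mu\leq1$, and at most $\log(kT)$ if $\mu\leq2k-1$.
The list $M_j$ has $j+1$ entries. All are at most $2k-1$, and at most $d_j$ of
them exceed $1$. The factor $N^{js/2}$ adds $j\log N\leq d_j\log N$.
\end{proof}

\section{A Positivity Argument via a Trigonometric Polynomial}
\label{sec:positivity}

For $\tau\in\R$, define the prime sums
\[
S_j(\tau)=\frac1{\pi m}\sum_{n\geq2}\frac{\Lambda(n)a_j(n)}{\sqrt n}
F(\log n)\cos(\tau\log n).
\]

\begin{prop}\label{prop:positivity}
For every $t\in\R$, we have
\[
7S_0(0)+8S_0(2t)+S_0(4t)+12S_1(t)+4S_1(3t)+4S_2(0)+4S_2(2t)\geq0 .
\]
\end{prop}

\begin{proof}
Let $n$ be a prime power and put $\theta=t\log n$. On the left side, the positive
weight $\Lambda(n)F(\log n)/(\pi m\sqrt n)$ is multiplied by
\begin{multline*}
(7+8\cos2\theta+\cos4\theta)+a_1(n)(12\cos\theta+4\cos3\theta)
+a_2(n)(4+4\cos2\theta)\\
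=8\cos^2\theta\,\Bigl[\bigl(a_1(n)+\cos\theta\bigr)^2
+\bigl(1+a_2(n)-a_1(n)^2\bigr)\Bigr].
\end{multline*}
By \eqref{eq:coeff}, the quantity $1+a_2(n)-a_1(n)^2$ is $0$ or $1$.
\end{proof}

\section{Bounds for the Prime Sums}\label{sec:bounds}

\begin{prop}\label{prop:bound}
If $T\geq1$ and $|\tau|\leq4T$, then
\[
S_j(\tau)\leq\frac{d_j\log(kN)+(j+1)\log T}{2\pi m}+\delta_jE(\tau)
-\sum_{\substack{\xi_j(\beta+i\gamma)=0\\ \beta>1/2}}
e^{-(1-\beta)m}E(\gamma-\tau).
\]
\end{prop}

\begin{proof}
Take real parts in \eqref{eq:weil} and divide by $2\pi m$. Lemma \ref{lem:gamma}
gives the first term, and \eqref{eq:pole} gives the second. By Lemma
\ref{lem:zero}, the zeros on the critical line may be discarded. The other zeros
come in pairs $\beta+i\gamma$, $1-\beta+i\gamma$ with $\beta>1/2$. By
\eqref{eq:RePhi}, the two members of a pair give the same value of
$\Re\Phi(\rho-i\tau)$. By Lemma \ref{lem:zero}, this value is at least
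$\pi m\,e^{-(1-\beta)m}E(\gamma-\tau)$.
\end{proof}

The terms of the sum over zeros are positive, so any of them may be dropped.

\section{Proof of the Zero-Free Region}\label{sec:main}

Suppose that Theorem \ref{thm:main} is false. Then the region \eqref{eq:region}
contains a non-real zero together with its conjugate, or it contains two real
zeros counted with multiplicity. In either case, for some $t\in\R$, it contains
two zeros $\beta_1+it$ and $\beta_2-it$. Put
\[
T=\max(1,|t|),\qquad \cL=\log(kNT),\qquad m=3.6\,\cL,\qquad \omega=e^{-1/4}.
\]
Since $\cL\geq\log2$, we have $m\geq2$. Moreover
$1-\beta_i\leq1/(14.4\,\cL)=1/(4m)$, so $\beta_i>1/2$ and
$e^{-(1-\beta_i)m}\geq\omega$.

Apply Proposition \ref{prop:bound} to each term of Proposition
\ref{prop:positivity}, with $1$ in place of $T$ for $S_0(0)$ and $S_2(0)$. The
conductor terms have total numerator
\[
(16\cdot2+8\cdot2)\log(kN)+(9\cdot1+16\cdot2+4\cdot3)\log T\leq53\,\cL .
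\]
The polar terms add up to $7+8E(2t)+E(4t)$. We keep our two zeros in $S_1(t)$ and
$S_1(3t)$, and drop all other zeros. The amount subtracted is then at least
\[
12\omega\bigl(1+E(2t)\bigr)+4\omega\bigl(E(2t)+E(4t)\bigr).
\]
It follows that
\[
(12\omega-7)+(16\omega-8)E(2t)+(4\omega-1)E(4t)
\leq\frac{53\,\cL}{2\pi m}=\frac{53}{7.2\,\pi}<2.344 .
\]
But $\omega>0.7788$. Thus the coefficients of $E(2t)$ and $E(4t)$ are positive,
and $12\omega-7>2.345$. This contradiction proves Theorem \ref{thm:main}. \qed

\section{Proof of the Bound for Real Zeros}\label{sec:real}

We use a weighted form of the construction of Hoffstein and Ramakrishnan
\cite{HR}, which squares $1+a_1(n)+a_2(n)$. Let $n$ be a power of the prime $p$,
and put $x=a_1(n)$. By \eqref{eq:coeff},
\[
50+70a_1(n)+58a_2(n)+30a_3(n)+9a_4(n)=(3x^2+5x+1)^2+
\begin{cases}
0&\text{if }p\nmid N,\\
27x^2+60x+49&\text{if }p\mid N.
\end{cases}
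\]
The last quadratic has negative discriminant, so the right side is nonnegative in
both cases. Hence
\begin{equation}\label{eq:realpos}
50S_0(0)+70S_1(0)+58S_2(0)+30S_3(0)+9S_4(0)\geq0 .
\end{equation}

Put $\cL=\log(kN)$ and $m=7\cL$, and suppose that $L(\beta,f)=0$ with
$\beta\geq1-1/(43\,\cL)$. Apply Proposition \ref{prop:bound} with $T=1$ to each
term of \eqref{eq:realpos}, keeping only the zero $\beta$ in $S_1(0)$. Since
$2(70+58)+4(30+9)=412$, we obtain
\[
70e^{-7/43}-50\leq\frac{412\,\cL}{2\pi m}=\frac{412}{14\pi}<9.37 .
\]
But $e^{-7/43}>0.849$, so the left side exceeds $9.43$. This contradiction proves
Theorem \ref{thm:real}. \qed

\end{document}
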